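\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Products of measures on arbitrary represented spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product of two represented spaces can have open sets which belong neither to the product topology nor to the product $\sigma$-algebra. We prove that the theorem of Fubini and Tonelli nevertheless holds for all continuous valuations on all represented spaces. Hence the valuation monad on the cartesian closed category of computable analysis is commutative. We then construct the product of countably many probability valuations and compute it by a single algorithm for all spaces, although computable measures cannot in general be sampled. Both results carry over to measurable functions named by the representation $\zeta_+$ of Weihrauch and Tavana. For function spaces, including the Kleene--Kreisel spaces of all finite types, we also prove a computable Riesz representation theorem.
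\end{abstract}

\maketitle

\section{Introduction}

The represented spaces of computable analysis \cite{Wei00,Pau16} are closed under products and function spaces. Computable measure theory, however, has been developed mainly for metric or countably based spaces, for example in \cite{Wei99,HR09,BGHRS11}. Spaces of functionals, of distributions and of open sets usually lie outside this class.

Two basic definitions make sense for every represented space. A measure, or more generally a continuous valuation, can be named by a procedure which approximates the measure of a given open set from below \cite{Sch07}. For measurable functions, Weihrauch and Tavana \cite{WT14} have proposed to name the preimages of open sets by their representation $\zeta_+$; see also \cite{Wei17,Col20}. A probability theory based on these definitions must allow us to draw independently from two distributions, in either order, and from infinitely many. The obstacle is that the product of represented spaces has a finer topology than the topological product.

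The earlier proofs of Fubini's theorem known to us avoid this obstacle by a restriction. The theorem holds for integrands which are lower semicontinuous in the product topology \cite{Jon90}, \cite[Proposition~4.1]{GJT21}. Accordingly, Collins \cite[Theorem~9]{Col20} states it for countably based spaces. Kristel and Peterseim \cite[Theorem~5.9]{KP24} prove it for Baire measures on weakly Hausdorff quotients of countably based spaces (qcb spaces). Their result does not reach the non-Hausdorff spaces which model partial computations. The same obstacle was met by Jones and Plotkin \cite{JP89} for directed complete partial orders (dcpos). There it has been avoided by restricting the valuations \cite{JLMZ21,JMZ21} or by using classes of dcpos on which the two topologies agree \cite{CKL26,Xu26}.

In this article we prove Fubini's theorem for represented spaces without any restriction on the spaces, the valuations or the lower semicontinuous integrand. In the same generality we show that countable products of probability valuations exist and are computable.

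Sections~\ref{s2} and~\ref{s3} collect what we need from computable analysis and from measure theory. In Section~\ref{s4} we represent valuations and measurable maps, and we describe the information in a name by means of outer measures.

In Section~\ref{s5} we prove Fubini's theorem (Theorem~\ref{fubini}). An open subset of a product is a countable union of rectangles whose sides may be non-measurable. We replace the sides by their measurable hulls and show that both iterated integrals give the measure of the resulting set.

In Section~\ref{s6} we treat countable products (Theorem~\ref{infinite}). A name of a valuation determines a compact set of distributions on trees of names. The product measure of an open set turns out to be a minimum over these distributions, and this makes it computable from below.

In Section~\ref{s7} we turn to function spaces. There a measure can be computed from the integrals of continuous functions (Theorem~\ref{riesz}). Under a measurability condition, joint distributions of dependent variables can be computed as well (Theorem~\ref{joint}). Section~\ref{s8} summarizes the results and their limits.

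\section{Represented spaces and their open sets}\label{s2}

We use the terminology of \cite{Wei00,Pau16}. Let $\Sigma$ be a finite alphabet containing $0$ and $1$, and let $\sqsubseteq$ be the prefix relation. Given a standard numbering $s_0,s_1,\ldots$ of some finite objects, a sequence $p\in\Sigma^\omega$ \emph{lists} the set $\{s_j\mid(\exists k)\,p\langle j,k\rangle=1\}$. A word lists a finite set in the same way, and it can be continued to a list of any superset. A $\overline\rho_<$-name of $t\in[0,\infty]$ is a list of all rationals below $t$.

A \emph{represented space} is a set $X$ with a surjection $\delta:\subseteq\Sigma^\omega\to X$. We assume $X\neq\emptyset$, but we do not assume admissibility. For $w\in\Sigma^*$ and $F\subseteq\Sigma^*$ put
\[\delta[w]:=\delta(w\Sigma^\omega),\qquad \delta[F]:=\bigcup_{w\in F}\delta[w].\]
A set $S\subseteq\Sigma^*$ \emph{describes} $U\subseteq X$ if for all $p\in\dom(\delta)$,
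\[\delta(p)\in U\iff(\exists w\in S)\ w\sqsubseteq p.\]
In this case $U=\delta[S]$. The sets which have a description are the \emph{open} sets. They form the final topology $\cO(X)$ of $\delta$. The largest description of an open set $U$ is $\{w\mid\delta[w]\subseteq U\}$. Every union of open sets is the union of a countable subfamily. A \emph{$\theta$-name} of $U$ is a list of some description of $U$.

A function $h:X\to[0,\infty]$ is \emph{lower semicontinuous} (lsc) if all sets $\{h>t\}$ are open. It is named by names of these sets for rational $t$, or equivalently by a continuous $(\delta,\overline\rho_<)$-realizer.

A point of a finite or countable product of spaces $(X_i,\delta_i)$ is named by a tuple of names $p_i$. Products always carry the final topology of this representation. Here we write a description of an open set $W$ as a set $S$ of finite tuples of words. The named point is then in $W$ iff there is $(w_0,\ldots,w_{k-1})\in S$ with $w_i\sqsubseteq p_i$ for all $i<k$. The two forms of description can be computed from each other. In particular,
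\begin{equation}\label{boxes}
W=\bigcup_{(w_0,\ldots,w_{k-1})\in S}\ \delta_0[w_0]\times\dots\times\delta_{k-1}[w_{k-1}]\times\prod_{i\geq k}X_i .
\end{equation}
For $W\subseteq X\times Y$ let $W^y:=\{x\mid(x,y)\in W\}$ and $W_x:=\{y\mid(x,y)\in W\}$. Sections of open sets are open, and $W^y$ can be computed from $W$ and $y$.

\begin{exa}\label{halting}
Let $\IB:=\IN^\IN$. The set $W:=\{(U,z)\mid z\in U\}$ is open in $\cO(\IB)\times\IB$. It is the event that a semi-decision procedure accepts its input.

The final topology of $\theta$ is the Scott topology \cite{Sch03}. By \cite{DGL95}, every non-empty open subset of $\cO(\IB)$ therefore includes $\{U\mid K\subseteq U\}$ for some compact $K$. Compact subsets of $\IB$ are nowhere dense. Hence $W$ includes no non-empty rectangle with open sides. Moreover, for countably many open subsets of $\cO(\IB)$ there is a point $z$ such that none of them separates $\IB$ from $\IB\setminus\{z\}$. Hence $W$ is not in the product of the two Borel $\sigma$-algebras.
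\end{exa}

If $K$ is a computably compact computable metric space, then so are $K^\IN$ and the space $M(K)$ of Borel probability measures on $K$ \cite{HR09,BGHRS11}.

\begin{lem}\label{min}
Let $K$ be such a space. From a name of an lsc function $h$ on $K$ and a $\theta$-name of the complement of a non-empty closed set $C$, we can compute $\min_C h$ from below.
\end{lem}

\begin{proof}
We have $r<\min_Ch$ iff the open sets $K\setminus C$ and $\{h>r\}$ cover $K$.
\end{proof}

\section{Concepts from measure theory}\label{s3}

A \emph{valuation} on a topological space $X$ is a monotone map $\mu:\cO(X)\to[0,\infty]$ such that $\mu(\emptyset)=0$,
\[\mu(U)+\mu(V)=\mu(U\cup V)+\mu(U\cap V)\qquad\text{(modularity)},\]
and $\mu(\bigcup_jU_j)=\sup_j\mu(U_j)$ for every directed family (continuity). Thus all our valuations are continuous. On a represented space every Borel measure restricts to a valuation. The converse fails, as the generic point of the cofinite topology on $\IN$ shows.

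For arbitrary $A\subseteq X$ and lsc $h$ define
\[\mu^*(A):=\inf\{\mu(U)\mid A\subseteq U\in\cO(X)\},\qquad \int h\,d\mu:=\int_0^\infty\mu\{h>t\}\,dt.\]
In each of $h$ and $\mu$, the integral is additive, is positively homogeneous and preserves directed suprema \cite{Jon90,Tix95}. Every lsc function $h$ is the supremum of the increasing sequence
\begin{equation}\label{steps}
2^{-n}\sum_{k=1}^{n2^n}1_{\{h>k2^{-n}\}}\qquad(n\in\IN).
\end{equation}

Let $(\Omega,\cA,m)$ be a probability space. As in \cite{WT14}, $[\cA]$ denotes $\cA$ modulo null sets. This is a complete Boolean algebra, and $m$ preserves directed suprema and downward directed infima.

\begin{defi}
A \emph{measurable map} from $\Omega$ to $X$ is a function $f:\cO(X)\to[\cA]$ which takes finite intersections to infima and arbitrary unions to suprema. In particular $f(X)=[\Omega]$ and $f(\emptyset)=[\emptyset]$. Its \emph{law} is the probability valuation $m\circ f$.
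\end{defi}

A Borel measurable function $\varphi$ into a represented space gives the measurable map $U\mapsto[\varphi^{-1}(U)]$. Like Collins \cite{Col20}, we do not require a measurable map to come from a function on points. The next lemma is known; a proof is given in the appendix.

\begin{lem}\label{standard}\hfill
\begin{enumerate}
\item Every probability valuation is the law of a measurable map on some probability space.
\item Every valuation is a directed supremum of finite valuations.
\end{enumerate}
\end{lem}

\section{Representations of valuations and measurable maps}\label{s4}

The classical measurable hull of a set has the following counterpart.

\begin{defi}
For a measurable map $f$ to $X$ and any $A\subseteq X$, the \emph{hull} of $A$ is
\[\hat f(A):=\bigwedge\{f(U)\mid A\subseteq U\in\cO(X)\}.\]
\end{defi}

\begin{lem}\label{hull}
Let $f$ have law $\mu$. For arbitrary subsets $A,A_0,A_1,\ldots$ of $X$,
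\begin{enumerate}
\item $m(\hat f(A))=\mu^*(A)$,
\item $\hat f(\bigcup_nA_n)=\bigvee_n\hat f(A_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The family in the definition is downward directed.

(2) The inequality $\geq$ is clear. By (1) there are open sets $U_n\supseteq A_n$ with $m(f(U_n)\setminus\hat f(A_n))<\eps2^{-n}$. Then $\hat f(\bigcup_nA_n)\leq f(\bigcup_nU_n)=\bigvee_nf(U_n)$. The last element exceeds $\bigvee_n\hat f(A_n)$ by a set of measure at most $2\eps$.
\end{proof}

Recall that a computable measure space in the sense of \cite[Definition~4.1]{WT14} comes with a countable generating ring $\cR$. A $\zeta_+$-name of $a\in[\cA]$ provides all rational lower bounds of the numbers $m(R\cap a)$, $R\in\cR$. By a \emph{computable probability space} we mean such a space with $\Omega\in\cR$ and $m(\Omega)=1$.

\begin{defi}
Let $X$ be a represented space.
\begin{enumerate}
\item $\cV(X)$ is the set of valuations on $X$ with the representation $[\theta\to\overline\rho_<]$. The subspace of probability valuations is $\cP(X)$.
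\item Measurable maps from a computable probability space to $X$ are represented by $[\theta\to\zeta_+]$.
\end{enumerate}
\end{defi}

By \cite[Lemma~4.4]{WT14}, a name of $f$ amounts to names of all the valuations $U\mapsto m(R\cap f(U))$, $R\in\cR$. The next lemma shows that every valuation has a name (compare \cite{Sch07}) and says what a name contains.

\begin{defi}\label{bounds}
A \emph{system of bounds} for a valuation $\mu$ on $(X,\delta)$ is a set $L$ of pairs $(F,r)$, with $F\subseteq\Sigma^*$ finite and $r\in\IQ$, such that:
\begin{enumerate}
\item[(a)] if $(F,r)\in L$ then $r\leq\mu^*(\delta[F])$;
\item[(b)] if $S$ describes $U$ and $r<\mu(U)$ is rational, then $(F,r)\in L$ for some $F\subseteq S$.
\end{enumerate}
\end{defi}

\begin{lem}\label{names}
Every valuation has a system of bounds. Names of $\mu$ and lists of systems of bounds for $\mu$ can be computed from each other.
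\end{lem}

\begin{proof}
Let $S$ describe $U$ and let $r<\mu(U)$. If $\mu$ is a probability valuation, Lemmas~\ref{standard}(1) and~\ref{hull} give a finite $F\subseteq S$ with $\mu^*(\delta[F])>r$. By scaling and Lemma~\ref{standard}(2) this holds for every valuation. So the set of all pairs allowed by (a) satisfies (b).

Given lists of $L$ and $S$, enumerate all $r$ such that $r<r'$ for some $(F,r')\in L$ with $F\subseteq S$. This realizes $\mu$.

Conversely, run a realizer of $\mu$ on every word $q$. If $q$ lists $F$ and the realizer outputs $r$ without reading beyond $q$, put $(F,r)$ into $L$. Then (b) is clear. For each open $U\supseteq\delta[F]$, the word $q$ can be continued to a list of the largest description of $U$. Hence $r<\mu(U)$, and (a) follows.
\end{proof}

\begin{lem}[compare \cite{Sch07,Col20}]\label{param}
Let $X,Y$ be represented spaces, $\mu\in\cV(X)$ and $h$ lsc on $X\times Y$. Then $y\mapsto\int h(x,y)\,d\mu(x)$ is lsc and can be computed from $\mu$ and $h$.
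\end{lem}

\begin{proof}
From names of $\mu$, $h$ and $y$ we compute the numbers $\mu(\{h>t\}^y)$, $t\in\IQ$, from below. By (\ref{steps}) we obtain the integral from below.
\end{proof}

\section{Products of two spaces}\label{s5}

The following lemma is the main step. The right side of its equation treats $X$ and $Y$ alike.

\begin{lem}\label{main}
Let $f$ and $g$ be measurable maps from $(\Omega,\cA,m)$ and $(\Omega',\cA',m')$ to topological spaces $X$ and $Y$, with laws $\mu$ and $\nu$. Let $W=\bigcup_{i\in\IN}A_i\times B_i$, where $A_i\subseteq X$ and $B_i\subseteq Y$ are arbitrary. Suppose that every $W^y$ is open and that $y\mapsto\mu'(W^y)$ is lsc for every finite valuation $\mu'$ on $X$. Then
\[\int\mu(W^y)\,d\nu(y)=(m\times m')\Big(\bigvee_i\hat f(A_i)\times\hat g(B_i)\Big).\]
\end{lem}

\begin{proof}
First let $c_0,\ldots,c_{n-1}\in[\cA]$, let $V_0,\ldots,V_{n-1}\subseteq Y$ be open, and put
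\[s(y):=m\Big(\bigvee\{c_i\mid i<n,\ y\in V_i\}\Big).\]
For $t\geq0$, the set $\{s>t\}$ is the union of the sets $\bigcap_{i\in I}V_i$ over all $I$ with $m(\bigvee_{i\in I}c_i)>t$. So $s$ is lsc. Since $g$ preserves these unions and intersections, $g(\{s>t\})$ is the class of those $\omega'$ at which the section of $\bigvee_{i<n}c_i\times g(V_i)$ has measure greater than $t$. Integrating over $t$, we obtain from the classical theorem of Fubini
\begin{equation}\label{finite}
\int s\,d\nu=(m\times m')\Big(\bigvee_{i<n}c_i\times g(V_i)\Big).
\end{equation}
Now let $a_i:=\hat f(A_i)$, $b_i:=\hat g(B_i)$ and $\eps>0$.

\smallskip
$\leq$: Choose open sets $U_i\supseteq A_i$ and $V_i\supseteq B_i$ such that $f(U_i)\times g(V_i)$ exceeds $a_i\times b_i$ by a set of measure less than $\eps2^{-i}$. Let $s_n$ be the function $s$ formed from the first $n$ of the $c_i:=f(U_i)$ and $V_i$. Since $W^y\subseteq\bigcup\{U_i\mid y\in V_i\}$, we have $\mu(W^y)\leq\sup_ns_n(y)$. The sequence $(s_n)$ increases, so (\ref{finite}) gives
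\[\int\mu(W^y)\,d\nu(y)\leq(m\times m')\Big(\bigvee_ia_i\times b_i\Big)+2\eps.\]

$\geq$: This time define
\[V_i:=\{y\mid m(a_i\wedge f(W^y))>m(a_i)-\eps\}.\]
The map $U\mapsto m(a_i\wedge f(U))$ is a finite valuation, so $V_i$ is open by hypothesis. If $y\in B_i$, then $W^y$ is an open superset of $A_i$, hence $a_i\leq f(W^y)$. Therefore $B_i\subseteq V_i$ and $b_i\leq g(V_i)$.

Fix $n$ and form $s$ from $c_i:=a_i$ and $V_i$, $i<n$. By the definition of $V_i$ we have $s(y)\leq\mu(W^y)+n\eps$ for all $y$. By (\ref{finite}),
\[(m\times m')\Big(\bigvee_{i<n}a_i\times b_i\Big)\leq\int s\,d\nu\leq\int\mu(W^y)\,d\nu(y)+n\eps.\]
Let first $\eps\to0$ and then $n\to\infty$.
\end{proof}

The sets $V_i$ in the second half are defined by lower bounds for measures of intersections. This is exactly the kind of information that $\zeta_+$ retains.

\begin{thm}[Fubini--Tonelli]\label{fubini}
Let $X$ and $Y$ be represented spaces, $\mu\in\cV(X)$ and $\nu\in\cV(Y)$.
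\begin{enumerate}
\item There is a valuation $\mu\otimes\nu$ on $X\times Y$ such that for every lsc function $h$ on $X\times Y$,
\[\int h\,d(\mu\otimes\nu)=\iint h(x,y)\,d\mu(x)\,d\nu(y)=\iint h(x,y)\,d\nu(y)\,d\mu(x).\]
\item The operation $\otimes:\cV(X)\times\cV(Y)\to\cV(X\times Y)$ is computable.
\end{enumerate}
\end{thm}

\begin{proof}
Define $(\mu\otimes\nu)(W):=\int\mu(W^y)\,d\nu(y)$. By Lemma~\ref{param} and the properties of the integral, this is a valuation which can be computed from $\mu$ and $\nu$. By (\ref{steps}) it remains to show that for open $W$,
\begin{equation}\label{swap}
\int\mu(W^y)\,d\nu(y)=\int\nu(W_x)\,d\mu(x).
\end{equation}
Both sides are positively homogeneous and preserve directed suprema in $\mu$ and in $\nu$. By Lemma~\ref{standard} we may therefore assume that $\mu$ and $\nu$ are the laws of measurable maps. By (\ref{boxes}) and Lemma~\ref{param}, Lemma~\ref{main} applies to $W$. It also applies with $X$ and $Y$ interchanged, and it yields the same value both times.
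\end{proof}

The assignment $\cV$ is a strong monad (compare \cite{Jon90,HMS18}). Its unit sends $x$ to the point mass $\eta_x$, and a kernel $k:X\to\cV(Y)$ extends to $k^\dagger(\mu)(V)=\int k(x)(V)\,d\mu(x)$. Commutativity of this monad is equation (\ref{swap}). The space $\cV(X)$ is always admissibly represented, as a subspace of a function space with admissible codomain. The admissibly represented spaces are the $T_0$ qcb spaces \cite{Sch03,BSS07}. So we have proved the following.

\begin{cor}\label{monad}
The monads of valuations, of subprobability valuations and of probability valuations are commutative on the represented spaces and on the $T_0$ qcb spaces.
\end{cor}

Countability is needed in one factor only. A \emph{network} of a space is a family of subsets such that every open set is a union of some of them.

\begin{cor}\label{dcpo}
Let $D$ be a dcpo whose Scott topology has a countable network, for example a countable dcpo. Let $E$ be any dcpo. For all valuations on $D$ and $E$, the two iterated integrals of a Scott-continuous $h:D\times E\to[0,\infty]$ agree. In particular, every subprobability valuation on $D$ is central in the sense of \cite{JMZ21}.
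\end{cor}

\begin{proof}
Let $(A_i)$ be the network. A Scott-open set $W$ equals $\bigcup_iA_i\times\{y\mid A_i\subseteq W^y\}$. The maps $y\mapsto W^y$ and $x\mapsto W_x$ take directed suprema to unions. So Lemma~\ref{main} applies in both directions, and we conclude as in Theorem~\ref{fubini}.
\end{proof}

\begin{lem}\label{pair}
Let $f,g$ be measurable maps to represented spaces $X,Y$ with laws $\mu,\nu$. Then
\[(f\times g)(W):=\bigvee\{\hat f(A)\times\hat g(B)\mid A\times B\subseteq W\}\]
defines a measurable map from $\Omega\times\Omega'$ to $X\times Y$ with law $\mu\otimes\nu$. For all $A,B$ it satisfies $\hat f(A)\times\hat g(B)\leq\widehat{f\times g}(A\times B)$.
\end{lem}

\begin{proof}
By Lemma~\ref{main}, the supremum over any countable family of rectangles with union $W$ has measure $(\mu\otimes\nu)(W)$. Adding one more rectangle inside $W$ does not change this measure. Hence that supremum is already $(f\times g)(W)$.

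A union of descriptions describes the union, so $f\times g$ preserves unions. It clearly maps $X\times Y$ to the top element. By monotonicity, $(f\times g)(W\cap W')\leq(f\times g)(W)\wedge(f\times g)(W')$. By modularity both sides have the same measure, so they are equal. The last statement follows from the definitions.
\end{proof}

\section{Countable products by means of random trees}\label{s6}

For countably based spaces with their standard representations, a name of a probability measure can be converted into a distribution on names \cite{SS06,Sch07}. One can then sample the coordinates of a product independently. In general this method is not available. The following example uses the idea of layerwise computability \cite{HR09b}; compare the failure of Skorokhod's representation theorem in \cite{BK02}.

\begin{exa}[a computable measure which cannot be sampled]\label{nosampler}
Let $X$ be the space of real sequences with finite support. A name of $x$ consists of a name in $\IR^\IN$ and a bound $d$ such that $x_k=0$ for $k>d$.

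There are uniformly computably open sets $G_k\subseteq[0,1]$ of Lebesgue measure at most $2^{-k}$, each of which contains all computable points \cite{KL57}. Choose uniformly computable functions $g_k\geq0$ with $G_k=\{g_k>0\}$. For uniformly distributed $s\in[0,1]$, the sequence $(s,g_1(s),g_2(s),\ldots)$ is almost surely in $X$. Let $\mu$ be its law. The laws $\mu_d$ of its truncations after coordinate $d$ are uniformly computable, and $|\mu(U)-\mu_d(U)|\leq2^{-d}$. So $\mu(U)=\sup_d(\mu_d(U)-2^{-d})$, and $\mu$ is computable.

Suppose that a computable probability measure on $\Sigma^\omega$ gives outer measure $1$ to the set of names, and that its trace on this set induces $\mu$. Some bound $d$ has positive probability. Let $\kappa$ be the distribution of $x_0$ on this event. The rational open intervals of positive $\kappa$-measure can be enumerated, so the support of $\kappa$ contains a computable point. On the other hand, the sequences which are not of the above form make up an open $\mu$-null set. Hence $\kappa$ is concentrated on the closed set $[0,1]\setminus G_{d+1}$, which has no computable point. This is a contradiction.
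\end{exa}

We therefore replace a random name by a random tree of names. A \emph{tree} is a non-empty subset of $\Sigma^*$ closed under prefixes. The trees form a computably compact subspace $\cT$ of the Cantor space $2^{\Sigma^*}$, ordered by inclusion. For a word or sequence $p$, let $\bar p$ be the tree of its finite prefixes.

\begin{defi}
A measure $P\in M(\cT)$ \emph{dominates} $\mu\in\cP(X)$ if $P\{T\mid T\cap S\neq\emptyset\}\geq\mu(U)$ whenever $S$ describes $U$.
\end{defi}

Let $f$ be a measurable map with law $\mu$. Choose representatives $a_w\in\cA$ of the hulls $\hat f(\delta[w])$ such that $a_v\supseteq a_w$ for $v\sqsubseteq w$ and such that the empty word gets $\Omega$. The \emph{canonical measure} $P^\mu$ is the distribution of the tree $\{w\mid\omega\in a_w\}$. By Lemma~\ref{hull},
\begin{equation}\label{hit}
P^\mu\{T\mid T\cap F\neq\emptyset\}=\mu^*(\delta[F])\qquad\text{for all }F\subseteq\Sigma^*.
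\end{equation}
In particular $P^\mu$ dominates $\mu$. Equation (\ref{hit}) is a case of Choquet's correspondence between capacities and random sets \cite{Cho54}. We will not need to compute $P^\mu$.

\begin{lem}\label{onestep}
Let $P$ dominate $\mu$. Let $\Phi:\cT\to[0,\infty)$ be monotone and lsc, and let $h$ be lsc on $X$. If $h(\delta(p))\leq\Phi(\bar p)$ for all $p\in\dom(\delta)$, then $\int h\,d\mu\leq\int\Phi\,dP$.
\end{lem}

\begin{proof}
Fix $t\geq0$ and let $U:=\{h>t\}$. As $w$ runs through the prefixes of $p$, the trees $\bar w$ converge to $\bar p$. Since $\Phi$ is lsc, the set $S:=\{w\mid\delta[w]\subseteq U,\ \Phi(\bar w)>t\}$ describes $U$. If $T$ meets $S$, then $\Phi(T)>t$ by monotonicity. Hence $\mu\{h>t\}\leq P\{\Phi>t\}$. Now integrate over $t$.
\end{proof}

\noindent\textbf{For the rest of this section let $(X_i,\delta_i)$ be represented spaces and let $\mu_i\in\cP(X_i)$, for $i\in\IN$.}
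\medskip

Put $X:=\prod_iX_i$. For $n\geq1$ let $X_{<n}$ and $X_{\geq n}$ be the partial products, and let $\mu_{<n}:=\mu_0\otimes\dots\otimes\mu_{n-1}$. The first half of the next proof adapts the classical existence proof for infinite product measures \cite[\S38]{Hal50}.

\begin{lem}\label{tail}
Let $P_i$ dominate $\mu_i$ for each $i$, and let $P:=\prod_iP_i$. Let $\Phi\geq0$ be bounded, monotone and lsc on $\cT^\IN$. Let $h$ be lsc on $X$ with $h((\delta_i(p_i))_i)\leq\Phi((\bar p_i)_i)$ for all sequences of names. Then for every $n\geq1$,
\[\inf_{y\in X_{\geq n}}\int h(x,y)\,d\mu_{<n}(x)\leq\int\Phi\,dP.\]
\end{lem}

\begin{proof}
Fixing some arguments of $\Phi$, or integrating over them, preserves monotonicity. By Fatou's lemma it also preserves lower semicontinuity.

Let $c>\int\Phi\,dP$. We choose names $p_n,p_{n+1},\ldots$ in turn such that $\int\Phi_k\,dP<c$ for all $k\geq n$, where
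\[\Phi_k(T_0,T_1,\ldots):=\Phi(T_0,\ldots,T_{n-1},\bar p_n,\ldots,\bar p_{k-1},T_k,T_{k+1},\ldots).\]
This holds for $\Phi_n=\Phi$. Suppose it holds for $k$. Let $\Psi(T_k)$ be the integral of $\Phi_k$ over all arguments except $T_k$. Then $\int\Psi\,dP_k<c$. If $\Psi(\bar p)\geq c$ held for all $p\in\dom(\delta_k)$, Lemma~\ref{onestep} for the constant function $c$ would give $c\leq\int\Psi\,dP_k$. So there is a name $p_k$ with $\Psi(\bar p_k)<c$, as required.

Define $\Phi_\infty(T_0,\ldots,T_{n-1}):=\Phi(T_0,\ldots,T_{n-1},\bar p_n,\bar p_{n+1},\ldots)$. Since $\Phi$ is lsc, $\Phi_\infty\leq\liminf_k\Phi_k$. Hence $\int\Phi_\infty\,dP\leq c$. For $y:=(\delta_i(p_i))_{i\geq n}$ and all names $p_0,\ldots,p_{n-1}$ we have
\[h(\delta_0(p_0),\ldots,\delta_{n-1}(p_{n-1}),y)\leq\Phi_\infty(\bar p_0,\ldots,\bar p_{n-1}).\]
By Lemma~\ref{onestep}, this inequality persists when we integrate coordinate $n-1$ against $\mu_{n-1}$ on the left and against $P_{n-1}$ on the right. The new left side is lsc by Lemma~\ref{param}, so the step can be repeated. After $n$ steps, Theorem~\ref{fubini} gives $\int h(x,y)\,d\mu_{<n}(x)\leq c$.
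\end{proof}

An \emph{open box} is a set $U_0\times\dots\times U_{k-1}\times X_{\geq k}$ with open $U_i$.

\begin{thm}\label{infinite}
For open $W\subseteq X$ define
\[\mu(W):=\sup_{n\geq1}\ \inf_{y\in X_{\geq n}}\mu_{<n}(W^y).\]
\begin{enumerate}
\item $\mu$ is a probability valuation with marginals $\mu_{<n}$. We write $\mu=\bigotimes_i\mu_i$.
\item $\mu$ is the largest valuation which gives each open box the value $\prod_{i<k}\mu_i(U_i)$. In particular it does not depend on the order of the factors.
\item For every partition of $\IN$ into non-empty sets $I$ and $J$,
\[\mu=\Big(\bigotimes_{i\in I}\mu_i\Big)\otimes\Big(\bigotimes_{i\in J}\mu_i\Big).\]
\item The map $(\mu_i)_i\mapsto\mu$ from $\prod_i\cP(X_i)$ to $\cP(X)$ is computable. The algorithm does not depend on the spaces $X_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f_i$ be a measurable map on $(\Omega_i,m_i)$ with law $\mu_i$, and let $m:=\prod_im_i$. Write $\ell_n(W):=\inf_y\mu_{<n}(W^y)$. For a set $S$ of tuples of words put
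\begin{align*}
G_S&:=\{(T_i)_i\in\cT^\IN\mid(\exists(w_0,\ldots,w_{k-1})\in S)(\forall i<k)\ w_i\in T_i\},\\
c_S&:=\bigvee_{(w_0,\ldots,w_{k-1})\in S}\ \prod_{i<k}\hat f_i(\delta_i[w_i])\times\prod_{i\geq k}\Omega_i .
\end{align*}
For $P^0:=\prod_iP^{\mu_i}$ we have $P^0(G_S)=m(c_S)$.

Let $S$ describe $W$. The set $G_S$ is open and upward closed. It contains $(\bar p_i)_i$ iff the point named by the $p_i$ is in $W$. By Lemma~\ref{tail},
\begin{equation}\label{upper}
\ell_n(W)\leq\Big(\prod_iP_i\Big)(G_S)\qquad\text{whenever each $P_i$ dominates $\mu_i$.}
\end{equation}
Next let $S_0\subseteq S$ be finite, and let $n$ exceed the lengths of its tuples. Pad these tuples with empty words to length $n$. For every $y\in X_{\geq n}$, each box $\prod_{i<n}\delta_i[w_i]$ from $S_0$ is included in $W^y$. By Lemma~\ref{pair} and induction,
\[\prod_{i<n}\hat f_i(\delta_i[w_i])\leq(f_0\times\dots\times f_{n-1})(W^y).\]
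Hence $m(c_{S_0})\leq\ell_n(W)$, and so $m(c_S)\leq\liminf_n\ell_n(W)$. Together with (\ref{upper}) for $P^0$ this gives
\begin{equation}\label{value}
\mu(W)=\lim_n\ell_n(W)=m(c_S)=P^0(G_S).
\end{equation}

(1) Clearly $\mu$ is monotone, $\mu(\emptyset)=0$ and $\mu(X)=1$. For $k\geq n$ we have $\ell_k(V\times X_{\geq n})=\mu_{<n}(V)$, so the marginals are as stated. For a directed family of open sets, the largest descriptions form a directed family whose union describes the union. So continuity follows from (\ref{value}).

For modularity, let $W_1,W_2$ be open, $W_3:=W_1\cup W_2$ and $W_4:=W_1\cap W_2$. Let $S_j$ describe $W_j$. Apply Lemma~\ref{tail} to $h=\sum_j1_{W_j}$, $\Phi=\sum_j1_{G_{S_j}}$ and $P^0$. We obtain points $y_n\in X_{\geq n}$ with
\[\sum_{j=1}^4\mu_{<n}(W_j^{y_n})\leq\sum_{j=1}^4\mu(W_j)+1/n.\]
The $j$-th term on the left is at least $\ell_n(W_j)$, which tends to $\mu(W_j)$. Therefore each term converges to $\mu(W_j)$. Modularity of $\mu_{<n}$ now passes to the limit.

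If $S$ and $S'$ describe $W$, then $c_S$, $c_{S'}$ and $c_{S\cup S'}$ have the same measure, hence they are equal. Thus $f(W):=c_S$ is well defined. As in Lemma~\ref{pair}, $f$ preserves unions and, by modularity, finite intersections. So $f$ is a measurable map with law $\mu$. We denote it by $\prod_if_i$.

(2) By Lemma~\ref{hull}, $f$ sends an open box to $\prod_{i<k}f_i(U_i)\times\prod_{i\geq k}\Omega_i$. Enumerate the boxes in (\ref{boxes}). Enlarge the $j$-th one to an open box whose image under $f$ exceeds the corresponding term of $c_S$ by measure less than $\eps2^{-j}$. The union $W'\supseteq W$ of these open boxes satisfies $\mu(W')\leq\mu(W)+2\eps$.

Let $\pi$ be a valuation which agrees with $\mu$ on open boxes. By inclusion--exclusion and continuity, $\pi(W')=\mu(W')$. Hence $\pi(W)\leq\mu(W)+2\eps$.

(3) Call the two partial products $\mu_I$ and $\mu_J$. By (2), $\mu_I\otimes\mu_J\leq\mu$. Combining descriptions of open sets $U$ and $V$ in (\ref{value}) gives $\mu(U\times V)=\mu_I(U)\mu_J(V)$. Statement (2) holds also for two factors, since we may add one-point spaces. Hence $\mu\leq\mu_I\otimes\mu_J$.

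(4) By Lemma~\ref{names} we can list systems of bounds $L_i$ for the $\mu_i$. Define
\[C_i:=\{P\in M(\cT)\mid P\{T\mid T\cap F\neq\emptyset\}\geq r\text{ for all }(F,r)\in L_i\}.\]
The events occurring here are clopen. So $C_i$ is closed, and we can compute a name of its complement. By Definition~\ref{bounds}(a) and (\ref{hit}), $C_i$ contains $P^{\mu_i}$. By Definition~\ref{bounds}(b), every member of $C_i$ dominates $\mu_i$. Therefore (\ref{upper}) and (\ref{value}) give
\[\mu(W)=\min\Big\{\Big(\prod_iP_i\Big)(G_S)\ \Big|\ (P_i)_i\in\prod_iC_i\Big\}.\]
For finite $S_0$, the number $(\prod_iP_i)(G_{S_0})$ is a polynomial in measures of clopen sets. The function to be minimized is the supremum of these polynomials over the finite $S_0\subseteq S$. Hence it is lsc on $M(\cT)^\IN$, and a name of it can be computed from a list of $S$. By Lemma~\ref{min} we can compute $\mu(W)$ from below.
\end{proof}

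\begin{cor}\label{maps}
Let $\Omega$ be a computable probability space, and equip $\Omega^\IN$ with the ring generated by the boxes over $\cR$. From $[\theta\to\zeta_+]$-names of measurable maps $f_i$ from $\Omega$ to $X_i$, we can compute such a name of $\prod_if_i$.
\end{cor}

\begin{proof}
Ring elements are finite disjoint unions of boxes $R=\prod_iR_i$ in which almost all $R_i$ equal $\Omega$. Given such a box, we list only negative rationals until its measure is seen to be positive. From then on we can compute the valuations $\mu_i'(U):=m(R_i\cap f_i(U))/m(R_i)$. Restriction to $R_i$ commutes with taking hulls. So by (\ref{value}), the measure of $R\cap(\prod_if_i)(W)$ is $(\bigotimes_i\mu_i')(W)\cdot\prod_im(R_i)$. This can be computed from below by Theorem~\ref{infinite}(4).
\end{proof}

\section{Measures on function spaces}\label{s7}

Let $(Z,\gamma)$ be a represented space and let $C(Z)$ be the space of continuous real functions on it. A \emph{statement} is a triple $(u,a,b)$ with $u\in\Sigma^*$ and rationals $a\leq b$. It is \emph{true} of $x\in C(Z)$ if $a\leq x\leq b$ on $\gamma[u]$. A set of statements is \emph{total} if for all $q\in\dom(\gamma)$ and $\eps>0$ it contains some $(u,a,b)$ with $u\sqsubseteq q$ and $b-a<\eps$. We name $x$ by any list of a total set of statements true of $x$. This is equivalent to the usual function space representation.

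\medskip
\noindent\textbf{In this section we assume that some computable sequence $(q_j)_j$ is dense in $\dom(\gamma)$.}
\medskip

With suitable standard representations, this holds for computable metric spaces and, by the density theorem \cite{Nor80}, for all Kleene--Kreisel spaces. Relative to an oracle it always holds.

Let $(X,\delta)$ be a subspace of $C(Z)$ with the restricted representation. Let $H:=[-\infty,\infty]^\IN$, and define a computable injection $e:X\to H$ by $e(x)_j:=x(\gamma(q_j))$. Say that $(u,a,b)$ \emph{holds} at $z\in H$ if $a\leq z_j\leq b$ whenever $u\sqsubseteq q_j$. By density, a statement is true of $x$ iff it holds at $e(x)$. For finite $F\subseteq\Sigma^*$, let $H_F$ be the set of all $z$ such that, for some $w\in F$, every statement listed by $w$ holds at $z$. Then $H_F$ is closed, its complement can be computed from $F$, and
\begin{equation}\label{closed}
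\delta[F]=e^{-1}(H_F).
\end{equation}
Closed pseudobases of this kind go back to Schr\"oder \cite{Sch09a}. The image $e_*\mu$ of a measure $\mu$ records its finite-dimensional distributions at the points $\gamma(q_j)$.

\begin{lem}\label{borel}
The Borel sets of $X$ are the preimages under $e$ of Borel sets. Every $\mu\in\cP(X)$ extends uniquely to a Borel measure, and the measure of $\delta[F]$ is $\mu^*(\delta[F])$ for finite $F$.
\end{lem}

\begin{proof}
The first statement follows from (\ref{closed}). Restrict $\mu$ to the metrizable topology induced by $e$. A finite valuation on a regular space extends to a Borel measure \cite{AM02}; call the extension $\bar\mu$. Each $\delta[F]$ is closed in the metrizable topology, so $\mu^*(\delta[F])\leq\bar\mu(\delta[F])$. By Lemma~\ref{hull}, $\mu(U)\leq\bar\mu(U)$ for every open $U\subseteq X$.

Conversely, if $\delta[F]\subseteq U$, then $U$ and $X\setminus\delta[F]$ cover $X$. Hence $\mu(U)\geq1-\mu(X\setminus\delta[F])=\bar\mu(\delta[F])$. This gives both reverse inequalities. Uniqueness is standard.
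\end{proof}

We write $\mu$ also for the extension. The space $X$ need not be regular; $C(\IB,\IN)$ is not \cite{Sch09b}. So the indicator function of an open set need not be a supremum of continuous functions. The effective Riesz theorem in \cite{Col20} assumes regularity. The next theorem does not, and it identifies our representation with the one by integrals which underlies \cite{KP24}.

\begin{thm}[Riesz]\label{riesz}
For Borel probability measures $\mu$ on $X$, a name of $\mu\in\cP(X)$ and a name of the functional
\[I_\mu:C(X,[0,1])\to\IR,\qquad\varphi\mapsto\int\varphi\,d\mu,\]
can be computed from each other.
\end{thm}

\begin{proof}
From $\mu$ and $\varphi$ we compute $\int\varphi\,d\mu$ and $\int(1-\varphi)\,d\mu$ from below, and hence $I_\mu(\varphi)$.

Now let $I_\mu$ be given. The indicator function of an open subset of $H$ is effectively an increasing limit of continuous functions. So we can compute $e_*\mu$. By (\ref{closed}) we can then compute $\mu(\delta[F])$ from above.

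Functions on $X$ are named by statements, too. Run the realizer of $I_\mu$ on every word which lists a set of the form $\{(w,1,1)\mid w\in F\}$. Whenever it confirms that the value exceeds a rational $r$, put $(F,r)$ into a set $L$. This set has two properties.

First, $(F,r)\in L$ implies $\mu(\delta[F])\geq r$. Indeed, by (\ref{closed}) there are continuous functions $\varphi_n:X\to[0,1]$ which decrease to $1_{\delta[F]}$. The input word can be continued to a name of each $\varphi_n$, so $I_\mu(\varphi_n)>r$ for all $n$.

Second, if $S'$ describes $X$ and $r<1$, then $(F,r)\in L$ for some $F\subseteq S'$. This is because a list of $\{(w,1,1)\mid w\in S'\}$ names the constant function $1$.

Given a description $S$ of an open set $U$, we output $r$ when we find $(F'\cup F'',r')\in L$ such that
\[F'\subseteq S\qquad\text{and}\qquad\mu(\delta[F''])<r'-r.\]
In this case $\mu(U)\geq\mu(\delta[F'])>r$, so the output is correct.

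Conversely, let $r<\mu(U)$. Choose a finite $F_0\subseteq S$ such that the closed set $A:=\delta[F_0]$ has measure greater than $r$. Then $S':=S\cup\{w\mid\delta[w]\cap A=\emptyset\}$ describes $X$. Choose a rational $r'<1$ with $r'-r>1-\mu(A)$, and then $F\subseteq S'$ with $(F,r')\in L$. The sets $F':=F\cap S$ and $F'':=F\setminus S$ satisfy the two conditions. So $r$ is output.
\end{proof}

Finally we drop independence. Let $X_0,X_1,\ldots$ be subspaces of $C(Z)$. Their product $X$ is a subspace of $C(\IN\times Z)$, so Lemma~\ref{borel} applies to it. Write $e:X\to H^\IN$ for the coordinatewise map.

\begin{thm}\label{joint}
Suppose that $\dom(\gamma)$ is an analytic set.
\begin{enumerate}
\item Every $\mu\in\cP(X)$ can be computed from its marginals $\mu_i\in\cP(X_i)$ together with $e_*\mu$.
\item Let $\Omega$ be a computable probability space. From $[\theta\to\zeta_+]$-names of Borel measurable functions $\varphi_i:\Omega\to X_i$ we can compute such a name of $\omega\mapsto(\varphi_i(\omega))_i$.
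\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mathcal N$ be the Cantor space of all sets of statements. For $N\in\mathcal N$, let $T(N)$ be the tree of all words which list a subset of $N$. Compute systems of bounds $L_i$ for the $\mu_i$. Let $C$ be the set of probability measures $Q$ on the sequences $(z_i,N_i)_i\in(H\times\mathcal N)^\IN$ such that
\begin{itemize}
\item $z=(z_i)_i$ has distribution $e_*\mu$;
\item almost surely, for all $i$, every statement in $N_i$ holds at $z_i$;
\item $Q\{T(N_i)\cap F\neq\emptyset\}\geq r$ for all $i$ and all $(F,r)\in L_i$.
\end{itemize}
This set is closed, and we can compute its complement. Let $S$ describe $W$, and let $G$ be the open event $(T(N_i))_i\in G_S$. By Lemma~\ref{min} it suffices to show $\mu(W)=\min_{Q\in C}Q(G)$.

Let $x$ have distribution $\mu$, put $z:=e(x)$, and let $N_i$ consist of all statements true of $x_i$. Then $T(N_i)=\{w\mid x_i\in\delta_i[w]\}$. By Lemma~\ref{borel} the resulting $Q$ is in $C$, and by (\ref{boxes}) it satisfies $Q(G)=\mu(W)$.

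Now let $Q\in C$ be arbitrary. We claim that each $N_i$ is almost surely total. The non-total sets form an analytic, hence universally measurable, subset of $\mathcal N$. If the claim fails, there is thus a compact set $D$ of non-total sets with $Q\{N_i\in D\}>0$. Let $S'$ be the set of words outside $\bigcup_{N\in D}T(N)$. Every name has a prefix in $S'$. Otherwise, by compactness, some $N\in D$ would include the total set listed by that name. So $S'$ describes $X_i$. By Definition~\ref{bounds}(b) and the third condition on $Q$, the tree $T(N_i)$ almost surely meets $S'$. This is impossible on the event $N_i\in D$, and the claim follows.

Let $Q_z$ be a regular conditional distribution of $(N_i)_i$ given $z$. For $\mu$-almost every $x$, it holds $Q_{e(x)}$-almost surely that every $N_i$ is total and consists of statements true of $x_i$. Lists of these sets are names of the $x_i$. If $x\in W$, it follows that $Q_{e(x)}(G)=1$. Therefore $Q(G)=\int Q_{e(x)}(G)\,d\mu(x)\geq\mu(W)$.

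(2) The tuple is measurable by Lemma~\ref{borel}. Finite intersections and countable unions are computable for $\zeta_+$ \cite[Section~7]{WT14}. Indeed, by density of $\cR$,
\begin{align*}
m(R\cap a\cap b)&=\sup_{R'\subseteq R}\big(m(R'\cap a)+m(R'\cap b)-m(R')\big),\\
m\Big(R\cap\bigvee_na_n\Big)&=\sup\sum_{n<k}m(R_n\cap a_n),
\end{align*}
where $R'\in\cR$, and $R_0,\ldots,R_{k-1}\in\cR$ range over disjoint subsets of $R$. Open subsets of $H^\IN$ are effectively countable unions of open boxes. So for $m(R)>0$ we can compute the data in (1) for the law of the tuple conditioned on $R$. By (1) we obtain this law, and we finish as in Corollary~\ref{maps}.
\end{proof}

\begin{exa}[the hypothesis cannot be dropped]\label{bernstein}
Partition $\{0,1\}^\omega$ into sets $Z_0,Z_1$ of outer Lebesgue measure $1$, such that $Z_i$ contains all sequences which are eventually $i$. Let $Z:=0Z_0\cup1Z_1$, with points named by themselves. For a binary word $u$, let $x^i_u\in C(Z)$ be the indicator function of the points beginning with $iu$. Let $\pi_n$ be the law of $(x^0_u,x^1_u)$ for uniformly distributed $u\in\{0,1\}^n$. Let $\pi$ be the point mass at $(0,0)$.

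If $t\notin Z_i$, then $x^i_u\to0$ as $u$ runs through the prefixes of $t$. So for open $U\ni0$, the Borel set of all $t$ along which $x^i_u$ is eventually in $U$ includes $Z_{1-i}$. It therefore has measure $1$. Hence the marginals of $\pi_n$ converge to those of $\pi$ in the weak topology of \cite{Sch07}. Clearly $e_*\pi_n\to e_*\pi$ as well. By admissibility \cite{Sch07}, these data have convergent names.

However, the pairs $(x^0_u,x^1_u)$ form a closed set. To see this, take a sequence of distinct words $u$ and pass to a subsequence converging to some $t$, say $t\in Z_i$. Then the $x^i_u$ take both values $0$ and $1$ at points tending to $it\in Z$, so they do not converge. For the open complement $W$ of this set, $\pi_n(W)=0$ and $\pi(W)=1$. Thus the operation in Theorem~\ref{joint}(1) has no continuous realizer for this $Z$.
\end{exa}

\section{Summary and final remarks}\label{s8}

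Independent products need no assumption on the represented spaces. The two iterated integrals always agree, countable products of probability valuations exist, and all these products are computable. So the category of computable analysis carries a commutative probability monad which contains all Borel probability measures and covers non-Hausdorff spaces such as the one in Example~\ref{halting}.

The results support the choice of $\zeta_+$ in \cite{WT14}, also for target spaces without a countable base. Independent measurable maps can always be combined computably (Corollary~\ref{maps}). On function spaces over an analytic set of names, the same holds for dependent measurable functions (Theorem~\ref{joint}).

Theorem~\ref{joint} uses analyticity only to make the family of total sets universally measurable. It therefore extends to all Kleene--Kreisel spaces if all projective sets are Lebesgue measurable. Example~\ref{bernstein} shows that some hypothesis is needed once independence is given up. We have not treated Markov chains on arbitrary represented spaces. Finally, Lemma~\ref{main} needs a countable family of rectangles, so Corollary~\ref{dcpo} makes no claim about two arbitrary dcpos.

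\section{Appendix: Proof of Lemma~\ref{standard}}

(1) By the Smiley--Horn--Tarski theorem \cite{HT48}, $\mu$ extends to a finitely additive probability on the Boolean algebra generated by the open sets. Let $\Omega$ be the Stone space of this algebra. By compactness, the induced set function on the clopen sets is $\sigma$-additive. By Carath\'eodory's theorem it extends to a measure $m$ on the $\sigma$-algebra $\cA$ which they generate.

Let $f(U)$ be the class of the clopen set corresponding to $U$. Then $f$ preserves finite unions and intersections, and $m\circ f=\mu$. For a directed family, $\bigvee_jf(U_j)\leq f(\bigcup_jU_j)$. By continuity of $\mu$ both sides have the same measure, so they are equal.

(2) The argument follows \cite{Hec96}. Let $X_0$ be the union of all open sets of finite measure. Consider the finite valuations
\[V\mapsto\mu(V\cap U)+\sum_{j<k}\eta_{x_j}(V),\]
where $\mu(U)<\infty$ and the points $x_j\notin X_0$ need not be distinct. They form a directed family. If $V\subseteq X_0$, their supremum at $V$ is $\mu(V)$ by continuity. Otherwise both their supremum and $\mu(V)$ are infinite. \qed

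\end{document}
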